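\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Compactness of conformal metrics with\\ sign-changing prescribed $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. We study conformal metrics whose critical $Q$-curvature is a given function $K$ of variable sign. If the associated operator is non-negative with only constants in its kernel, and $K$ vanishes transversally, we show that all these metrics have uniformly bounded volume. This was known on surfaces, by the method of moving planes. Our argument consists of integral estimates on the Green's representation formula and works in every dimension. We deduce quantization and compactness of solutions, together with existence results for large total curvature and on the round sphere.

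\begin{center}
{\it Key Words:} $Q$-curvature, Indefinite nonlinearities, A priori estimates, Blow-up analysis

\medskip
{\bf AMS subject classification: 35B44, 35B45, 35J30, 53C18, 58E05}
\end{center}

\section{Introduction}

Let $(M,g)$ be a closed connected manifold of even dimension $n$. The critical GJMS operator $P_g$, see \cite{gjms}, and Branson's curvature $Q_g$ behave under a conformal change $\tilde g=e^{2u}g$ according to
$$
P_{\tilde g}=e^{-nu}P_g;\qquad\qquad P_gu+Q_g=Q_{\tilde g}e^{nu}.
$$
For $n=2$ they are $-\Delta_g$ and the Gauss curvature, and for $n=4$ the operator is that of Paneitz. On the round sphere the same laws hold also for odd $n$, with a pseudodifferential $P_g$, see \cite{be}. The integral of $Q_g$ is a conformal invariant, whose value on $S^n$ is
$$
\Lambda=(n-1)!\,|S^n|.
$$
Finding a conformal metric with a given $Q$-curvature $K$ amounts to solving
\begin{equation}\label{eq:main}
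Pu+Q=Ke^{nu}\qquad\hbox{ in }M,
\end{equation}
with $P=P_g$ and $Q=Q_g$. We treat all dimensions $n\ge2$ at once. We allow any continuous $Q$, we put $\kappa=\int_MQ\,dV_g$, and we let $P$ be any real self-adjoint pseudodifferential operator such that
\begin{equation}\label{eq:P}
P-(1-\Delta_g)^{\frac n2}\ \hbox{ has order }n-1;\qquad P\ge0;\qquad\ker P=\{\hbox{constants}\}.
\end{equation}
These conditions hold on surfaces, on spheres and, by \cite{gu}, on four-manifolds with positive Yamabe invariant and $\kappa\ge0$. They are compatible with $\kappa>\Lambda$: on the product of the Bolza surface and the Klein quartic, with their hyperbolic metrics, $P_g=\Delta^2+\frac23\Delta$ satisfies \eqref{eq:P} and $\kappa=\frac43\Lambda$.

For $K>0$, compactness of solutions to \eqref{eq:main} is well understood. Malchiodi \cite{m} (for constant $K$) and Druet and Robert \cite{dr} proved in dimension four that blow-up forces $\kappa$ to be a multiple of $\Lambda$. This is the basis of the existence theorem of \cite{dm}, extended to higher dimensions in \cite{nd}. For recent work on the resonant and on the singular equation see \cite{an}, \cite{awz}. The analysis starts from a bound on the volume $\int_Me^{nu}dV_g$, which for $K>0$ follows by integrating \eqref{eq:main}. Martinazzi \cite{ma} allowed $K$ to change sign, but took the volume bound as a hypothesis.

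When $K$ changes sign, integration controls only the difference between the positive and the negative part of the curvature, and both might diverge. On surfaces this was ruled out by Chen and Li, see \cite{cl1}, \cite{cl2}, and by De Marchis, L\'opez-Soriano and Ruiz \cite{dlr}, for $K\in C^{2,\alpha}$ with $\nabla K\neq0$ on $\{K=0\}$. Their proofs use moving planes near the nodal set, and hence the maximum principle. For $n\ge3$, to our knowledge, the question has remained open even on the round sphere.

\

\noindent We answer it here, under a weaker condition on $K$. We assume that $K$ is Lipschitz and that, for some smooth vector field $X$, some $A\ge1$ and some $\theta\in(0,1)$,
\begin{equation}\label{eq:K}
|Q|+|K|+|\nabla K|\le A;\qquad\qquad|K|^\theta\le X\cdot\nabla K+A|K|\qquad\hbox{ a.e. in }M.
\end{equation}
If $K\in C^1$ has $0$ as a regular value, \eqref{eq:K} holds uniformly in a $C^1$ neighborhood of $K$, with $X$ close to a large multiple of $\nabla K$. Vanishing of higher order is also allowed: an example is $K=|f|^{\alpha-1}f$, with $\alpha>1$ and $0$ a regular value of $f$. Our main result is an a priori estimate with no restriction on $\kappa$, on the energy or on the Morse index.

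\begin{thm}\label{th:bd}
Assume \eqref{eq:P} and \eqref{eq:K}. There is a constant $C$, depending only on $M,g,P,X,A,\theta$, such that every solution of \eqref{eq:main} satisfies
$$
\int_M|K|^\theta e^{nu}dV_g\le C.
$$
\end{thm}

\noindent This yields a complete description of sequences of solutions. Below, $\ov u$ is the mean value of $u$.

\begin{thm}\label{th:q}
Assume \eqref{eq:P}. Let $Pu_l+Q_l=K_le^{nu_l}$, where $Q_l,K_l$ satisfy \eqref{eq:K} with $X,A,\theta$ independent of $l$, and where $Q_l\to Q_0$, $K_l\to K_0\not\equiv0$ uniformly. Put $\kappa_0=\int_MQ_0dV_g$. Then the volumes $\int_Me^{nu_l}dV_g$ are bounded and, along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $(u_l)_l$ is bounded in $W^{n,p}(M)$ for all $p<\infty$.
\item[(ii)] $(u_l-\ov u_l)_l$ is bounded in these spaces, $\ov u_l\to-\infty$, and $\kappa_0=0$.
\item[(iii)] There are distinct points $p_1,\dots,p_j\in\{K_0>0\}$, $j\geq 1$, such that $K_le^{nu_l}dV_g\rightharpoonup\Lambda\sum_i\delta_{p_i}$, and $u_l\to-\infty$ locally uniformly away from them. In this case $\kappa_0=j\Lambda$.
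\end{itemize}
\end{thm}

\begin{cor}
Suppose that $P_g$ satisfies \eqref{eq:P} and that $\int_MQ_gdV_g\notin\{0,\Lambda,2\Lambda,\dots\}$. If $K$ is smooth and has $0$ as a regular value, the conformal metrics with $Q$-curvature $K$ form a compact set in the $C^\infty$ topology.
\end{cor}

\noindent Some condition at the zeros of $K$ is necessary. Indeed, when $\kappa<0$, $\max K_0=0$ and $K_l=K_0+\lambda_l$ with $\lambda_l\downarrow0$, there are solutions which blow up at zeros of $K_0$, see \cite{bgs}, \cite{ga}.

\

\noindent We give two applications. For $0<\kappa<\Lambda$, solutions can be found by minimization, see \cite{cy95}. For larger $\kappa$, let $\Sigma=\{K\ge0\}$ and let $\Sigma_j$ be the set of probability measures on $\Sigma$ supported in at most $j$ points, with the weak topology.

\begin{thm}\label{th:ex}
Assume \eqref{eq:P} and $j\Lambda<\kappa<(j+1)\Lambda$ for an integer $j\ge1$. Let $K$ be smooth, positive somewhere, with $0$ as a regular value. If $\Sigma_j$ is not contractible, then \eqref{eq:main} has a solution.
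\end{thm}

\noindent The hypothesis holds if $\Sigma$ has more than $j$ components, for then $\Sigma_j$ retracts onto $S^{j-1}$. It also holds for every $j$ if $H^1(\Sigma;\mathbb Z)\ne0$, for then $\Sigma_j$ dominates $(S^1)_j\simeq S^{2j-1}$, see \cite{kk}. The cases $K>0$ and $n=2$ are treated in \cite{dm}, \cite{nd} and in \cite{dlr} respectively.

The second application concerns the sphere, where $\kappa=\Lambda$.

\begin{thm}\label{th:sph}
Let $(M,g)$ be the round $S^n$, $n\ge3$, with $P=P_g$ and $Q=(n-1)!$. Let $K\in C^2$ be positive somewhere and satisfy \eqref{eq:K}, and suppose that $\Delta K\ne0$ at the critical points of $K$ in $\{K>0\}$. Then the solutions of \eqref{eq:main} form a bounded set in $W^{n,p}$ for all $p<\infty$. This set is non-empty if, in addition, those critical points are non-degenerate and
\begin{equation}\label{eq:ind}
\sum_{\nabla K(p)=0,\ K(p)>0,\ \Delta K(p)<0}(-1)^{{\rm ind}(K,p)}\ne(-1)^n.
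\end{equation}
\end{thm}

\noindent Criteria like \eqref{eq:ind} go back to \cite{cy87} for $n=2$. In higher dimensions see \cite{wx}, \cite{br}, \cite{ms} for positive $K$, and \cite{cx} for even $n$ and $\int K>0$. The main novelty in Theorem \ref{th:sph} is the bound on all solutions.

\

\noindent Our substitute for the maximum principle resembles an estimate in \cite{m}. There the Green's representation formula is split into a near and a far part, and the far part, being almost constant on small balls, is compared with the integral of the nonlinearity. In \cite{m} the total mass is known, and this integral form of the Harnack inequality serves to prove that it is quantized. Here the mass $m=\int_M|K|e^{nu}dV_g$ is the unknown, and we split at a scale which is a negative power of $m$.

It helps to regard $Ke^{nu}$ as a distribution of charges. The far part of its potential is at most $C\log m$ on the positive charges, and it is bounded below on average on the negative ones. So its energy is at most $Cm\log m$. On the other hand, an identity of Kazdan--Warner type shows that most of the charge lies at distance at least $(\log m)^{-C}$ from $\{K=0\}$. Opposite charges of size $m$ separated in this way have energy at least $m^2(\log m)^{-C}$, and therefore $m$ is bounded. We symmetrize the Kazdan--Warner identity as in \cite{os}, and we estimate it by a truncated energy in the spirit of the commutator estimates for Coulomb gases of \cite{se}.

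Section \ref{s:pr} contains the properties of the Green's function that we need. Theorem \ref{th:bd} is proved in Section \ref{s:mass}, which is the heart of the paper, and Theorem \ref{th:q} in Section \ref{s:q}. The two applications are given in Section \ref{s:ex}.

\begin{rem}
Negative eigenvalues of $P$ are allowed in \cite{m}. Our proof of Theorem \ref{th:bd} uses the sign of $P$, through \eqref{eq:coer}, and we do not know whether the theorem holds without it.
\end{rem}

\section{Notation and preliminaries}\label{s:pr}

We write $d=d(x,y)$ for the distance, $B_r(x)$ for metric balls and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. We omit $dV_g$ from integrals, and identify a function $f$ with the measure $f\,dV_g$. We set $L=1-\Delta_g$ and $\|f\|_t=\|L^{t/2}f\|_{L^2}$, the norm of $H^t(M)$. We fix $r_0<1$ smaller than the injectivity radius, and a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The letters $C,c$ stand for positive constants which may change at each occurrence. Solutions of \eqref{eq:main} are taken in $H^{n/2}$. By Trudinger's inequality and elliptic regularity they belong to $W^{n,p}$ for all $p<\infty$, hence to $C^1$.

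Let $G$ be the inverse of $P$ on functions of zero mean, extended by zero on the constants. A solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:rep}
u=\ov u+G\mu-GQ,\qquad\hbox{ where }\quad\mu=Ke^{nu},\quad\mu(M)=\kappa.
\end{equation}
We use some standard pseudodifferential calculus, see \cite[Chapter 7]{ta}. The operator $G$ has order $-n$ and principal symbol $|\xi|^{-n}$. Since $(2\pi)^{-n}|S^{n-1}|=2/\Lambda$, it follows that
\begin{equation}\label{eq:G}
G=L^{-\frac n2}+R;\qquad\qquad G(x,y)=\frac2\Lambda\,\chi\Big(\frac d{r_0}\Big)\log\frac1d+R'(x,y),
\end{equation}
where $R$ and $R'$ have order $-n-1$. An operator of this order has a continuous kernel, whose derivatives of order $i$ are $O(d^{-i})$ off the diagonal. In particular $G(x,y)\ge-C$, $|\nabla G(x,y)|\le C/d$, and $\|GQ\|_{C^1}\le C\|Q\|_{L^\infty}$. By \eqref{eq:P}, $\langle Pv,v\rangle$ is equivalent to $\|v\|_{n/2}^2$ when $\ov v=0$. Taking $v=Gf$ we obtain
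\begin{equation}\label{eq:coer}
\|f\|_{-n/2}^2\le C\Big(\langle Gf,f\rangle+\Big(\int_Mf\Big)^2\Big).
\end{equation}

\begin{lem}\label{l:k}
For a smooth vector field $Y$ and $x\neq y$, let
$$
k_Y(x,y)=Y(x)\cdot\nabla_xG(x,y)+Y(y)\cdot\nabla_yG(x,y).
$$
Then $|\nabla^ik_Y|\le C_id^{-i}$ for all $i\ge0$. If $Y(p)=0$ and $\nabla Y(p)={\rm Id}$, then $k_Y(x,y)\to-2/\Lambda$ as $x,y\to p$. Moreover, every solution of \eqref{eq:main} with $K$ Lipschitz satisfies
\begin{equation}\label{eq:KW}
\int_M(Y\cdot\nabla K)e^{nu}=\int_M\big(nY\cdot\nabla GQ-{\rm div}\,Y\big)d\mu-\frac n2\iint k_Y\,d\mu\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde Y$ be the field $(Y(x),Y(y))$ on $M\times M$, so that $k_Y=\tilde YG$. It is tangent to the diagonal, so $\tilde Y(d^2)$ vanishes there to second order. Hence $\tilde Y\log d=\tilde Y(d^2)/(2d^2)$ obeys the stated bounds for $d\le r_0$. The function $\tilde YR'$ is the kernel of $YR'+R'Y^*=[Y,R']-R'\,{\rm div}\,Y$. This operator has order $-n-1$, so $\tilde YR'$ is continuous and obeys the same bounds.

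By the first variation formula, $\tilde Y\log d$ is the average of $\nabla_{\dot\gamma}Y\cdot\dot\gamma$ along the unit speed geodesic $\gamma$ from $x$ to $y$. Under the assumptions at $p$ it tends to $1$. The continuous function $\tilde YR'$ is the derivative of $R'$ along the flow of $\tilde Y$. This flow fixes $(p,p)$, so $\tilde YR'(p,p)=0$, and the limit of $k_Y$ follows.

Finally, $\int_M{\rm div}(KY)e^{nu}=-n\int_MY\cdot\nabla u\,d\mu$. Inserting \eqref{eq:rep} and symmetrizing in $x,y$ gives \eqref{eq:KW}.
\end{proof}

The next lemma collects arguments of Brezis--Merle type, compare \cite{bm} and \cite[Proposition 3.1]{m}.

\begin{lem}\label{l:bm}
{\rm(a)} If $f\ge0$, $\int_Mf\le1$ and $0<a<n\Lambda/2$, then $\int_Me^{aGf}\le C_a$.

\noindent Let moreover $(f_l)_l$ be bounded in $L^1(M)$, with $(f_l)_+\rightharpoonup\sigma$, and let $q_l\to n$.

{\rm(b)} If $\sigma(\{x\})<\Lambda/2$, then for large $l$ the functions $e^{q_lGf_l}$ are bounded in $L^p$ near $x$, for some $p>1$.

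{\rm(c)} Suppose that $\sigma(\{x\})\ge\Lambda/2$ and that $(f_l)_-\to0$ in $L^1(B)$, where $B$ is a ball centered at $x$. If $h_l\ge0$ and $\liminf h_l\ge c>0$ a.e. in $B$, then $\int_Bh_le^{q_lGf_l}\to\infty$.
\end{lem}

\begin{proof}
We have $G(x,y)\le\frac2\Lambda\log\frac Cd$, with a non-negative right-hand side. By Jensen's inequality and Fubini's theorem, $\int_Me^{aGf}\le C\sup_y\int_Md(\cdot,y)^{-2a/\Lambda}$, which proves (a).

For (b), take a closed ball $B'$ centered at $x$ with $\sigma(B')<\Lambda/2$. Near $x$ we have $Gf_l\le C+G(1_{B'}(f_l)_+)$, and (a) applies.

For (c), every subsequence has a further one along which $f_l$ converges weakly to a measure $f$, and $Gf_l\to Gf$ in $L^1$ and a.e. In $B$ we have $f=\sigma$, so $Gf\ge-\log d(\cdot,x)-C$ near $x$. Thus $e^{nGf}\notin L^1(B)$, and we conclude by Fatou's lemma.
\end{proof}

\section{The bound on the total curvature}\label{s:mass}

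In this section we prove Theorem \ref{th:bd}, and constants depend only on the data listed there. Let $u$ solve \eqref{eq:main}, and put
$$
m=|\mu|(M);\qquad\qquad W=\int_M|K|^\theta e^{nu}.
$$
From \eqref{eq:K} and Lemma \ref{l:k} we get
\begin{equation}\label{eq:W}
W\le Cm+\frac n2\Big|\iint k_X\,d\mu\,d\mu\Big|\le C(m+m^2).
\end{equation}
So it is enough to bound $m$, and we may assume that $m$ exceeds a large constant. The quantity $W$ controls the mass near the nodal set:
\begin{equation}\label{eq:strip}
|\mu|(\{|K|\le t\})\le t^{1-\theta}W\qquad\hbox{ for all }t>0.
\end{equation}
We define
$$
r=m^{-\frac3{1-\theta}};\qquad\tau=r^{16};\qquad M^\pm=\{\pm K>2Ar\};\qquad M^0=\{|K|\le2Ar\}.
$$
Then $r\le m^{-3}$ and $\log\frac1\tau\le C\log m$, while \eqref{eq:W} and \eqref{eq:strip} give
\begin{equation}\label{eq:M0}
|\mu|(M^0)\le C/m.
\end{equation}

\subsection{Splitting of the Green's function}

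The kernel $p_t$ of $e^{-tL}$ is positive. It satisfies $p_t\le Ct^{-n/2}e^{-d^2/(Ct)}$ for $t\le1$, and $p_t\le Ce^{-t}$ for $t\ge1$. We write $L^{-n/2}=H+F$, where
$$
H=\frac1{\Gamma(\frac n2)}\int_0^\tau t^{\frac n2-1}e^{-tL}dt;\qquad F=L^{-\frac n2}\psi(\tau L);\qquad\psi(z)=\frac1{\Gamma(\frac n2)}\int_z^\infty t^{\frac n2-1}e^{-t}dt.
$$
The bounds on $p_t$ imply
\begin{equation}\label{eq:H}
0\le H(x,y)\le C\tau/d^2;\qquad\qquad F(x,x)\le C\log m.
\end{equation}
We introduce the far part of $u$, a regularization of $\mu$, and its energy:
$$
w=\ov u+(F+R)\mu=u-H\mu+GQ;\qquad\nu=\psi(\tau L)^{\frac12}\mu;\qquad E=\|\nu\|^2_{-n/2}=\langle F\mu,\mu\rangle.
$$
Let $s=\frac{n+1}2$. By the Sobolev embedding and duality, $\|\mu\|_{-n/2-1/4}\le Cm$. Since $0\le\psi\le1$ and $1-\psi(z)^{1/2}\le Cz^{1/8}$, we deduce
\begin{equation}\label{eq:nu}
\|\mu\|_{-s}+\|\nu\|_{-s}\le Cm;\qquad\qquad\|\mu-\nu\|_{-s}\le C\tau^{\frac18}m=Cr^2m.
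\end{equation}

\begin{lem}\label{l:w}
The following estimates hold:
\begin{itemize}
\item[(a)] $|w(x)-w(y)|\le C$ whenever $d(x,y)\le\tau^2$;
\item[(b)] $D:=\sup_M|w-\ov u|\le C+C(E\log m)^{1/2}$;
\item[(c)] $cE\le C+\int_M(w-\ov u)\,d\mu$.
\end{itemize}
\end{lem}

\begin{proof}
As $\psi(z)\le Cz^{-1/2}$ and $R$ has order $-n-1$, we have $\|w-\ov u\|_{n/2+3/4}\le C\tau^{-1/2}m$. This norm controls the $C^{1/2}$ norm, and $\tau^{1/2}m\le1$, so (a) follows.

The Cauchy--Schwarz inequality for the non-negative operator $F$ gives $|F\mu(x)|^2\le F(x,x)E$. Since $R$ maps $H^{-s}$ into $H^s\subset L^\infty$, we also have
$$
|R\mu|\le C\|\nu\|_{-s}+C\|\mu-\nu\|_{-s}\le CE^{\frac12}+C.
$$
Together with \eqref{eq:H}, this proves (b).

Finally, by \eqref{eq:nu},
$$
\int_M(w-\ov u)\,d\mu=E+\langle R\mu,\mu\rangle=\langle G\nu,\nu\rangle+\langle R\mu,\mu\rangle-\langle R\nu,\nu\rangle\ge\langle G\nu,\nu\rangle-Cr^2m^2.
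$$
Since $\int_M\nu=\psi(\tau)^{1/2}\kappa$ is bounded, (c) follows from \eqref{eq:coer}.
\end{proof}

\subsection{A Harnack-type estimate and the energy}

On $M^\pm$ the near part $H\mu$ has a sign, up to a bounded error. In both regions this sign is the one needed to bound the energy from above.

\begin{pro}\label{p:E}
There holds $E\le Cm\log m$.
\end{pro}

\begin{proof}
If $\pm K(y)>Ar$, then $\pm\mu\ge0$ in $B_r(y)$. By \eqref{eq:H} we then have $\pm H\mu(y)\ge-C\tau r^{-2}m\ge-C$. Therefore
\begin{equation}\label{eq:sign}
w\le u+C\quad\hbox{ in }\{K>Ar\};\qquad\qquad w\ge u-C\quad\hbox{ in }\{K<-Ar\}.
\end{equation}
Let $x\in M^+$. Then $K>Ar$ in $B_{\tau^2}(x)$, and Lemma \ref{l:w} (a) gives
$$
m\ge\int_{B_{\tau^2}(x)}Ke^{nu}\ge c\,r\,\tau^{2n}e^{nw(x)}.
$$
Hence
\begin{equation}\label{eq:up}
w\le C\log m\quad\hbox{ in }M^+,\qquad\hbox{ and so }\qquad\int_{M^+}w\,d\mu\le Cm\log m.
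\end{equation}
In $M^-$ we use \eqref{eq:sign} and the inequality $-te^{nt}\le1$ to find
\begin{equation}\label{eq:low}
\int_{M^-}w\,d\mu=-\int_{M^-}w|K|e^{nu}\le Cm-\int_{M^-}|K|ue^{nu}\le Cm.
\end{equation}

It remains to control $\ov u$. Since $\mu(M)=\kappa$ is bounded and $m$ is large, \eqref{eq:M0} shows that $|\mu|(M^+)\ge1$ and $|\mu|(M^-)\ge1$. Thus $M^+$ is non-empty, and \eqref{eq:up} gives $\ov u\le C\log m+D$. Also, $u\ge-C$ at some point of $M^-$, and \eqref{eq:sign} gives $\ov u\ge-C-D$. Consequently
$$
|\kappa\ov u|+\Big|\int_{M^0}w\,d\mu\Big|\le C(\log m+D).
$$
We insert this bound, \eqref{eq:up} and \eqref{eq:low} into Lemma \ref{l:w} (c), and then use (b). The result is
$$
E\le Cm\log m+C(E\log m)^{\frac12},
$$
which implies the assertion.
\end{proof}

We can now replace the quadratic bound in \eqref{eq:W} by an almost linear one.

\begin{pro}\label{p:W}
There holds $W\le Cm(\log m)^2$.
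\end{pro}

\begin{proof}
For $\rho\in[r/2,1]$, say that a smooth kernel $k$ has {\em scale} $\rho$ if it is supported in $\{d\le C\rho\}$ and $|\nabla^ik|\le C\rho^{-i}$ for $0\le i\le4n$. Let $T$ be the corresponding operator. By Schur's test, the norms of $T$ and $L^nTL^n$ on $L^2$ are at most $C\rho^n$ and $C\rho^{-3n}$. By interpolation,
$$
\|T\|_{H^{-t}\to H^t}\le C\rho^{n-2t}\qquad\hbox{ for }0\le t\le2n.
$$
Using this with $t=\frac n2$ and with $t=s$, and recalling \eqref{eq:nu}, we get
\begin{equation}\label{eq:scale}
\Big|\iint k\,d\mu\,d\mu\Big|\le|\langle T\nu,\nu\rangle|+C\rho^{-1}r^2m^2\le C(E+1).
\end{equation}

Let $\chi_i=\chi(2^id/r_0)$, and choose $N\le C\log m$ with $2^{-N}r_0\in(r/2,r]$. We decompose
$$
k_X=k_X(1-\chi_0)+\sum_{i=1}^Nk_X(\chi_{i-1}-\chi_i)+k_X\chi_N.
$$
By Lemma \ref{l:k}, inequality \eqref{eq:scale} applies to every term except the last.

The last term is bounded in absolute value by $Ck_*$, where $k_*=\chi(d/(2r))$ has scale $r$. If $K(x)>0>K(y)$ and $d(x,y)\le2r$, then both points lie in $M^0$. Hence, by \eqref{eq:M0} and \eqref{eq:scale},
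$$
\iint k_*\,d|\mu|\,d|\mu|=\iint k_*\,d\mu\,d\mu+4\iint k_*\,d\mu_+\,d\mu_-\le C(E+1).
$$
Altogether $|\iint k_X\,d\mu\,d\mu|\le C(E+1)\log m$. We conclude by the first inequality in \eqref{eq:W} and Proposition \ref{p:E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bd}]
Let $t=(\log m)^{-3/(1-\theta)}$. By \eqref{eq:strip} and Proposition \ref{p:W}, for $m$ large
$$
|\mu|(\{|K|\le t\})\le\frac{Cm}{\log m}\le\frac m4.
$$
The sets $\{K\ge t\}$ and $\{K\le-t\}$ are at distance at least $2t/A$. By mollification we find a smooth $\phi$ with $|\phi|\le1$, $\phi=\pm1$ on $\{\pm K\ge t\}$, and $\|\phi\|_s\le C\|\phi\|_{C^n}\le Ct^{-n}$. Then \eqref{eq:nu} and Proposition \ref{p:E} yield
$$
\frac m2\le\int_M\phi\,d\mu\le\|\phi\|_s\big(\|\nu\|_{-s}+\|\mu-\nu\|_{-s}\big)\le Ct^{-n}\big(E^{\frac12}+1\big)\le Cm^{\frac12}(\log m)^{\frac12+\frac{3n}{1-\theta}}.
$$
Therefore $m\le C$, and $W\le C$ by \eqref{eq:W}.
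\end{proof}

\section{Proof of Theorem \ref{th:q}}\label{s:q}

Once the mass is bounded, the scheme is that of \cite{m} and \cite{ma}: no mass remains away from the blow-up points, and each of them carries a quantized amount. Since $K_l$ is Lipschitz, the second fact can be read off from \eqref{eq:KW}. Let $\mu_l=K_le^{nu_l}$. By Theorem \ref{th:bd} this sequence is bounded in $L^1$, and we may assume that $(\mu_l)_+\rightharpoonup\sigma$. We consider the finite set
$$
S=\{x\in M\,:\,\sigma(\{x\})\ge\Lambda/2\}.
$$

\noindent{\bf Step 1.} For some $c_0>0$, depending only on the data in Theorem \ref{th:bd},
\begin{equation}\label{eq:c0}
S\subseteq\{K_0\ge c_0\}.
\end{equation}
Indeed, Theorem \ref{th:bd} and \eqref{eq:strip} give $\sigma(\{K_0<t\})\le Ct^{1-\theta}$ for every $t>0$.

\

\noindent{\bf Step 2.} We have $\ov u_l\le C$, and $u_l-\ov u_l$ is locally uniformly bounded in $M\setminus S$.

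By \eqref{eq:rep}, $u_l-\ov u_l$ is bounded in $L^1$. Jensen's inequality on a ball where $|K_l|\ge c$ then gives $\ov u_l\le C$. By Lemma \ref{l:bm} (b), near each point outside $S$ the functions $\mu_l$ are bounded in some $L^p$ with $p>1$. Using \eqref{eq:rep} again we obtain the claim.

If $S=\emptyset$, elliptic regularity leads to (i) or (ii). In the latter case $\kappa_0=\lim\mu_l(M)=0$. From now on $S\ne\emptyset$.

\

\noindent{\bf Step 3.} We have $\ov u_l\to-\infty$.

By \eqref{eq:c0}, $K_l\ge c$ on a ball $B$ centered at a point of $S$. Lemma \ref{l:bm} (c) shows that $\int_BK_le^{n(u_l-\ov u_l)}\to\infty$, whereas $\int_BK_le^{nu_l}$ is bounded.

It follows that $u_l\to-\infty$ locally uniformly in $M\setminus S$, and that both $\mu_l$ and $|\mu_l|$ converge to $\sum_{p\in S}a_p\delta_p$, with $a_p\ge\Lambda/2$.

\

\noindent{\bf Step 4.} Each $a_p$ equals $\Lambda$.

Choose $Y$ with $Y(p)=0$ and $\nabla Y(p)={\rm Id}$, supported in a small ball where $K_l\ge c$ and which contains no other point of $S$. In \eqref{eq:KW}, the terms containing $\nabla K_l$ and $\nabla GQ_l$ are bounded by $C\int_M|Y|\,d|\mu_l|\to0$. The bounded kernel $k_Y$ tends to $-2/\Lambda$ at $(p,p)$, and to $0$ at the other points of $S\times S$. In the limit we find $0=-na_p+na_p^2/\Lambda$.

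\

\noindent This proves (iii). In each of the three cases the volumes are bounded, by Step 2 and because $K_l\ge c$ near $S$. The argument applies to every subsequence, so the proof is complete. \qed

\section{Existence of solutions}\label{s:ex}

Let $\mathcal H=H^{n/2}(M)/\R$, with norm $\|v\|=\langle Pv,v\rangle^{1/2}$. Unless otherwise stated, its elements are represented by functions of zero mean. Given $q>0$ and a continuous function $h$ which is positive somewhere, we shall use functionals of the form
$$
\alpha\|v\|^2-\beta\log\int_Mhe^{qv},\quad\alpha,\beta>0,\qquad\hbox{ on }\quad\mathcal X=\Big\{v\in\mathcal H\,:\,\int_Mhe^{qv}>0\Big\}.
$$
By Trudinger's inequality $v\mapsto\int_Mhe^{qv}$ is smooth and has compact gradient. So the sublevels of these functionals are closed in $\mathcal H$, and their bounded Palais--Smale sequences are precompact.

Moreover, {\em every compact subset of $\mathcal X$ is contractible in $\mathcal X$}. To see this, first regularize by the heat flow for a short time. Then use the homotopy $\frac1q\log((1-t)e^{qv}+te^{qv_0})$, with $v_0\in\mathcal X$ smooth and fixed.

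\subsection{Proof of Theorem \ref{th:ex}}

We use the minimax scheme of \cite{djlw}, \cite{dm}, with barycenters of $\Sigma$ as in \cite{dlr}. Let $h=Ke^{-nGQ}$, $q=n$, and
$$
J_\rho(v)=\frac1{2\rho}\|v\|^2-\frac1n\log\int_Mhe^{nv};\qquad\rho\in[\rho_-,\rho_+],\quad j\Lambda<\rho_-<\kappa<\rho_+<(j+1)\Lambda.
$$
If $v$ is critical for $J_\rho$, then $v-GQ$ plus a suitable constant solves \eqref{eq:main} with $Q$ replaced by $Q+(\rho-\kappa)/{\rm Vol}(M)$. By Theorem \ref{th:q}, it suffices to find critical points for a sequence $\rho\to\kappa$.

Identify $\Sigma$ with a polyhedron in a Euclidean space. The moments of degree at most $2j$ embed $\Sigma_j$ as a compact semialgebraic set, and such a set is a neighborhood retract. Hence there is a retraction $\Pi$ onto $\Sigma_j$ of a neighborhood $\mathcal U$ of $\Sigma_j$ in the space of probability measures on $\Sigma$. For $v\in\mathcal X$ let $\lambda_v=h_+e^{nv}/\int_Mh_+e^{nv}$.

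\

\noindent{\bf Step 1.} There is $b\ge1$ such that $J_{\rho_+}(v)\le-b$ implies $\lambda_v\in\mathcal U$.

Fix disjoint closed balls $B_0,\dots,B_j$ and $0<a<n\Lambda/2$. Let $f_i=1_{B_i}e^{nv}/\int_{B_i}e^{nv}$ and $f=\sum_if_i$. By Jensen's inequality and Lemma \ref{l:bm} (a),
$$
a\langle Gf_i,f_i\rangle\le\int_Mf_i\log f_i+\log\int_Me^{aGf_i}\le\int_Mf_i\log f_i+C.
$$
The mixed terms in $\langle Gf,f\rangle$ are bounded, so
$$
\sum_i\log\int_{B_i}e^{nv}=n\langle v,f\rangle-\sum_i\int_Mf_i\log f_i\le n\|v\|\langle Gf,f\rangle^{\frac12}-a\langle Gf,f\rangle+C\le\frac{n^2}{4a}\|v\|^2+C.
$$
If the claim failed, there would be $v_l$ with $J_{\rho_+}(v_l)\to-\infty$ and with $\lambda_{v_l}$ converging to a measure outside $\Sigma_j$. Then $\lambda_{v_l}(B_i)\ge c$ for suitable balls as above, and
$$
J_{\rho_+}(v_l)\ge\Big(\frac1{2\rho_+}-\frac n{4a(j+1)}\Big)\|v_l\|^2-C.
$$
For $a$ close to $n\Lambda/2$ the coefficient is positive, a contradiction.

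\

\noindent{\bf Step 2.} There is a continuous map $\sigma\mapsto v_\sigma$ from $\Sigma_j$ into $\{J_{\rho_-}\le-2b\}$ such that $\sigma\mapsto\Pi(\lambda_{v_\sigma})$ is homotopic to the identity.

Let $\iota:\Sigma\to\{K>0\}$ be homotopic in $\Sigma$ to the identity. For $\sigma=\sum_{i=1}^jt_i\delta_{x_i}$ and small $\delta>0$, set
$$
f_\sigma=\sum_it_i\frac{1_{B_\delta(\iota x_i)}}{|B_\delta(\iota x_i)|};\qquad\qquad v_\sigma=\rho_-Gf_\sigma.
$$
Since $\sum t_i^2\ge1/j$, \eqref{eq:G} and Jensen's inequality give, uniformly in $\sigma$,
$$
\langle Gf_\sigma,f_\sigma\rangle\ge\frac2{j\Lambda}\log\frac1\delta-C;\qquad\frac1n\log\int_Mh_+e^{nv_\sigma}\ge\rho_-\langle Gf_\sigma,f_\sigma\rangle-\log\frac1\delta-C.
$$
So $\int_Mh_+e^{nv_\sigma}\to\infty$ as $\delta\to0$, while $v_\sigma$ stays bounded at any fixed distance from the points $\iota x_i$. In particular $\int_Mh_-e^{nv_\sigma}\le C$, so $v_\sigma\in\mathcal X$ and
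$$
J_{\rho_-}(v_\sigma)\le-\frac{\rho_-}2\langle Gf_\sigma,f_\sigma\rangle+\log\frac1\delta+C\le\Big(1-\frac{\rho_-}{j\Lambda}\Big)\log\frac1\delta+C\to-\infty.
$$
Furthermore $\lambda_{v_\sigma}$ concentrates near the points $\iota x_i$, uniformly in $\sigma$. For small $\delta$, the segment joining it to $\iota_*\sigma$ therefore lies in $\mathcal U$. Applying $\Pi$ to this segment gives a homotopy to $\iota_*$, and hence to the identity.

\

\noindent{\bf Step 3.} $J_\rho$ has a critical point for almost every $\rho$.

Let $\mathcal G$ be the class of continuous maps from the cone over $\Sigma_j$ into $\mathcal X$ which extend $\sigma\mapsto v_\sigma$. It is non-empty, because compact sets contract in $\mathcal X$. Put $c(\rho)=\inf_{\gamma\in\mathcal G}\max J_\rho\circ\gamma$. This function is non-increasing. Since $\Sigma_j$ is not contractible, Steps 1 and 2 give $c(\rho)\ge-b$.

Following \cite{st}, let $\rho$ be a point of differentiability. Take $\rho_l\uparrow\rho$ and $\gamma_l\in\mathcal G$ with $J_{\rho_l}\circ\gamma_l\le c(\rho_l)+\rho-\rho_l$. Then $J_\rho\circ\gamma_l\le c(\rho)+o(1)$. At the points $v$ of the image of $\gamma_l$ where $J_\rho(v)\ge c(\rho)-(\rho-\rho_l)$, we have $J_{\rho_l}(v)-J_\rho(v)\le C(\rho-\rho_l)$, and so $\|v\|\le C_1$ with $C_1$ independent of $l$.

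If $J_\rho$ had no critical point, $\|\nabla J_\rho\|$ would be bounded away from zero on $\{\|v\|\le C_1+1,\ |J_\rho-c(\rho)|\le1\}$. Consider the flow of $-\nabla J_\rho/(1+\|\nabla J_\rho\|)$, cut off between the levels $c(\rho)-\frac12$ and $c(\rho)-1$. It fixes the functions $v_\sigma$, and for large $l$ it would bring $\gamma_l$ strictly below $c(\rho)$ in unit time. This contradicts the definition of $c(\rho)$. \qed

\subsection{Proof of Theorem \ref{th:sph}}

We use a subcritical approximation, as in \cite{sz}, and a finite-dimensional reduction, as in \cite{ab}. For small $\e\ge0$ and $q=n-\e$, let
$$
I_\e(u)=\mathcal S(u)-\frac\Lambda q\log\int_{S^n}Ke^{qu};\qquad\qquad\mathcal S(u)=\frac12\|u\|^2+\Lambda\ov u.
$$
This functional is unchanged by adding constants to $u$. If $u$ is a critical point, then $\frac qnu$ plus a suitable constant solves \eqref{eq:main} with $Q=\frac qn(n-1)!$. Thus Theorem \ref{th:q} applies to critical points of $I_{\e_l}$ with $\e_l\to0$. Along a subsequence, either the associated solutions converge to a solution of \eqref{eq:main}, or they blow up at a single point $p_0$, with $K(p_0)\ge c_0$ by \eqref{eq:c0}. By \eqref{eq:K}, the positive critical values of $K$ are at least $A^{-1/(1-\theta)}$, and we take $c_0$ smaller than this number.

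We recall some facts from \cite{be}, \cite{cy95}, \cite{cy97}. For a M\"obius map $\varphi$, the transformation $T_\varphi u=u\circ\varphi+\log|\varphi'|$ preserves $\mathcal S$ and acts as an affine isometry on $\mathcal H$. The functional
$$
I^0(u)=\mathcal S(u)-\frac\Lambda n\log\int_{S^n}e^{nu}
$$
is bounded below, and its critical points form the orbit $Z$ of $0$. This orbit is a properly embedded copy of hyperbolic $(n+1)$-space. The Hessian of $I^0$ at $0$ is $\|v\|^2-n!\int v^2$. It vanishes on $T_0Z$, the space of first spherical harmonics, and is positive definite on the orthogonal complement.

Let $\pi_p:\R^n\to S^n$ be the inverse stereographic projection with $\pi_p(0)=p$, and let $\varphi_{p,\delta}(\pi_p(y))=\pi_p(\delta y)$ for $\delta\in(0,1)$. We write $T_{p,\delta}$ for the corresponding transformation. The functions $U_{p,\delta}=T_{p,\delta}^{-1}0$ parametrize $Z\setminus\{0\}$, and for $\delta\le\frac12$ the metric of $Z$ is comparable to $\delta^{-2}(|dp|^2+d\delta^2)$. A change of variables gives, up to an additive constant,
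\begin{equation}\label{eq:h}
I_\e(T_{p,\delta}^{-1}v)=\mathcal S(v)-\frac\Lambda q\log\int_{S^n}h_{p,\delta}e^{qv};\qquad h_{p,\delta}(\pi_p(y))=K(\pi_p(\delta y))\Big(\frac{1+|y|^2}{1+\delta^2|y|^2}\Big)^\e.
\end{equation}

\begin{lem}\label{l:tube}
Let $u_l$ be critical points of $I_{\e_l}$, $\e_l\to0$, which blow up at $p_0$. Along a subsequence, $\|u_l-U_{p_l,\delta_l}\|\to0$ for some $p_l\to p_0$ and $\delta_l\to0$.
\end{lem}

\begin{proof}
The measures $\mu_l=Pu_l+(n-1)!$ converge to $\Lambda\delta_{p_0}$, and their negative parts tend to $0$ in $L^1$. As in \cite[Section 3]{m}, choose a cap $\pi_{p_l}(\{|y|<\delta_l\})$ on which $(\mu_l)_+$ has mass $\Lambda/4$, and such that no cap of the same radius has larger mass. Then $p_l\to p_0$ and $\delta_l\to0$. After rotations tending to the identity we may assume $p_l=p_0$.

Let $v_l=T_{p_l,\delta_l}u_l$ and $h_l=h_{p_l,\delta_l}$. We fix the additive constant in $v_l$ so that
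$$
Pv_l+(n-1)!=h_le^{q_lv_l}=\varphi_{p_l,\delta_l}^*\mu_l.
$$
We have $h_l\to K(p_0)$ locally uniformly away from $-p_0$, and in every $L^t$ with $t<\infty$. Let $\sigma$ be the weak limit of $(h_l)_+e^{q_lv_l}$. By the choice of the cap, $\sigma(\{x\})\le\Lambda/4$ for $x\ne-p_0$.

The hemisphere $\{|y|<1\}$ has mass $\Lambda/4$. There Lemma \ref{l:bm} (b) gives $\ov v_l\ge-C$, and Jensen's inequality gives $\ov v_l\le C$. Now Lemma \ref{l:bm} (c) shows that $\sigma(\{-p_0\})<\Lambda/2$ as well. Hence $h_le^{q_lv_l}$ is bounded in $L^t(S^n)$ for some $t>1$.

A subsequence of $v_l$ therefore converges, uniformly and in $\mathcal H$, to a critical point $v\in Z$ of $I^0$. The point $T_{p_l,\delta_l}^{-1}v$ of $Z$ lies within $o(1)$ of $u_l$, and at bounded distance in $Z$ from $U_{p_l,\delta_l}$. Its parameters have the required properties.
\end{proof}

For small $\delta_0,\e_0$, let $0\le\e\le\e_0$ and
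$$
\mathcal D=\{(p,\delta)\,:\,K(p)>c_0/2,\ 0<\delta<\delta_0\};\qquad\qquad\eta=\e+\delta|\nabla K(p)|+\delta^2.
$$
By homogeneity, $Z$ has a tubular neighborhood of some fixed small radius $\rho_0$. Let $\mathcal T$ be its part over $\mathcal D$, consisting of the functions $U_{p,\delta}+z$ with $z$ normal to $Z$ and $\|z\|<\rho_0$. Below, $o(1)$ denotes quantities which tend to $0$ with $\delta_0$ and $\e_0$, uniformly in $\mathcal D$.

\begin{lem}\label{l:red}
On each fiber of $\mathcal T$ the functional $I_\e$ is uniformly convex, and it has a minimum point with $\|z\|\le C\eta$. The minimum value $\mathcal I(p,\delta)$ is smooth and satisfies
\begin{equation}\label{eq:grad}
-\frac q\Lambda\,\delta\nabla_p\mathcal I=\delta\frac{\nabla K}K(p)+O(\delta^2)+o(1)\eta;\qquad-\frac q\Lambda\,\delta\,\partial_\delta\mathcal I=\e+\frac{4\delta^2}{n-2}\frac{\Delta K}K(p)+o(1)\eta.
\end{equation}
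\end{lem}

\begin{proof}
We have $|h_{p,\delta}-K(p)|\le C\eta(1+|y|^2)$, and $1+|y|^2\in L^{5/4}(S^n)$ because $n\ge3$. By \eqref{eq:h}, the difference $I_\e\circ T_{p,\delta}^{-1}-I^0$ is a constant plus a term of size $O(\eta)$ in $C^2$ on the unit ball of $\mathcal H$. The properties of the Hessian of $I^0$ and the implicit function theorem give the first assertion and the smoothness of $\mathcal I$.

In tubular coordinates near $0$, the derivatives of $I^0$ along $Z$ are $O(\|z\|^2)$. Those of the perturbation differ from their values at $z=0$ by $O(\eta\|z\|)$. Hence, in the metric of $Z$, the gradients of $\mathcal I$ and of $I_\e(U_{p,\delta})=-\frac\Lambda q\log\Phi$ differ by $O(\eta^2)$. Here
$$
\Phi(p,\delta)=\int_{S^n}Ke^{qU_{p,\delta}}=2^n\delta^\e\int_{\R^n}\frac{K(\pi_p(\delta y))\,dy}{(1+|y|^2)^q(1+\delta^2|y|^2)^\e}.
$$
Differentiating $\Phi$ in $p$ along a Killing field $Y$ replaces $K$ by $Y\cdot\nabla K$. So $\nabla_p\log\Phi=\nabla K(p)/K(p)+O(\delta)$.

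Let $\ov K(t)$ be the mean of $K\circ\pi_p$ over $\{|y|=t\}$. Then $|t\ov K'(t)|\le Ct^2$, and $t^{-1}\ov K'(t)\to\frac4n\Delta K(p)$ as $t\to0$, uniformly in $p$. Moreover
$$
\int_{\R^n}\frac{|y|^2dy}{(1+|y|^2)^n}=\frac n{n-2}\int_{\R^n}\frac{dy}{(1+|y|^2)^n}.
$$
By dominated convergence, $\delta\,\partial_\delta\log\Phi=\e+\frac{4\delta^2}{n-2}\frac{\Delta K}K(p)+o(1)\delta^2$. This proves \eqref{eq:grad}.
\end{proof}

The critical points of $I_\e$ in $\mathcal T$ correspond to those of $\mathcal I$, with the same index and nullity. We compare the left-hand sides of \eqref{eq:grad} with the vector field
$$
V(p,\delta)=\Big(\delta\frac{\nabla K}K,\ \e+\frac{4\delta^2}{n-2}\frac{\Delta K}K\Big).
$$
Suppose that a convex combination of the two fields vanishes at $(p,\delta)\in\mathcal D$. The first component gives $\eta\le C(\e+\delta^2)$, and then the second gives $\e\le C\delta^2$. It follows that
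$$
|\nabla K(p)|\le C\delta;\qquad\qquad\frac\e{\delta^2}+\frac4{n-2}\frac{\Delta K}K(p)=o(1).
$$
We fix $\delta_0,\e_0$ small and use the hypothesis on $\Delta K$. Then
\begin{equation}\label{eq:zeros}
p\hbox{ is close to a critical point of }K\hbox{ with }K>c_0,\ \Delta K<0;\qquad\quad c\,\e\le\delta^2\le C\e.
\end{equation}
In particular $I_0$ has no critical point in $\mathcal T$. By Lemma \ref{l:tube}, solutions of \eqref{eq:main} cannot blow up, and the first part of the theorem is proved.

\

\noindent Assume now that the critical points of $K$ in $\{K>0\}$ are non-degenerate, and that \eqref{eq:main} has no solution. By Theorem \ref{th:q} and Lemma \ref{l:tube}, for small $\e>0$ all critical points of $I_\e$ lie in $\mathcal T$.

By \eqref{eq:zeros}, the zeros of the convex combinations above stay in a compact subset of $\mathcal D$. So $\nabla\mathcal I$ and $-V$ have the same total index. The field $-V$ has exactly one zero over each point $p$ appearing in \eqref{eq:ind}, and no others. Its Jacobian there is block triangular, with diagonal blocks $-\delta\nabla^2K/K$ and a positive number. The total index is therefore
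\begin{equation}\label{eq:tot}
\sum_{\nabla K(p)=0,\ K(p)>0,\ \Delta K(p)<0}(-1)^{n-{\rm ind}(K,p)}.
\end{equation}

Choose $\zeta\in C_c^\infty(\mathcal D)$, small in $C^2$, such that $\mathcal I+\zeta$ is a Morse function, and add $\zeta(p,\delta)\chi(2\|z\|/\rho_0)$ to $I_\e$. Where the cut-off is not constant, the derivative along the fibers stays bounded away from zero. So the new functional has finitely many critical points, all non-degenerate, and their signed count is \eqref{eq:tot}.

The lower bound for $I^0$, applied to $\frac qnu$, gives $I_\e(u)\ge\frac\e{2n}\|u\|^2-C$. Hence the new functional is bounded below, has complete sublevels and satisfies the Palais--Smale condition. By the Morse relations, see \cite{ch}, the sum \eqref{eq:tot} equals the Euler characteristic of $\mathcal X$. This is $1$, because compact sets contract in $\mathcal X$. We have contradicted \eqref{eq:ind}, and the proof is complete. \qed

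\end{document}
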